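\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{notn}[thm]{Notation}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\Oq}{\mathcal O_q(M_{m,n}(\mathbb K))}
\newcommand{\pr}[2]{\langle #1,\beta_{#2}^\vee\rangle}

\title[Normal forms and a limit law for $\HH$-strata]{Integral normal forms and a limit law for $\HH$-strata in quantum matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16T20; 17B37; 05A16}

\begin{document}
\begin{abstract}
Bell, Casteels and Launois found the dimension of an $\HH$-stratum of $\Oq$ by reading the corank of a skew-symmetric integer matrix off a permutation. We determine the full congruence class of this matrix over $\Z$. Its nonzero invariant factors are $1$, $2$ or $4$, and we count each kind. This gives the PI degree of Cauchon quotients of quantum matrices, and of quantum Schubert varieties, at roots of unity of every order greater than $2$. The underlying formula holds in all symmetrizable Kac--Moody types. We also find the asymptotic distribution of the dimension of an $\HH$-stratum as $m\to\infty$, uniformly in $n\geq m$. The case $m=n$ answers a question of Bell, Casteels and Launois.
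\end{abstract}
\maketitle

\section{Introduction}

Let $\Oq$ be the algebra of $m\times n$ quantum matrices over a field $\mathbb K$. When $q$ is not a root of unity, its prime spectrum is a finite union of $\HH$-strata, indexed by Cauchon diagrams. A diagram $D$ determines a skew-symmetric integer matrix $M(D)$, whose corank is the dimension of the stratum, and a \emph{toric permutation} $\tau$ of its rows and columns. The main theorem of Bell, Casteels and Launois \cite[Theorem 1.1]{BCL} identifies this corank with the number of cycles of $\tau$ of even length. (These are called odd cycles in \cite{BCL}, after their sign. We always refer to length.)

The corank describes $M(D)$ over $\mathbb Q$. When $q$ is a root of unity one needs $M(D)$ over $\Z$, because its invariant factors govern the PI degree. For the all-white diagram, the square case was treated by Jakobsen and Zhang \cite{JZ}. In the rectangular case Jakobsen and J\o ndrup \cite[Propositions 4.9 and 4.11]{JJ} showed that the invariant factors are $1$, $2$ or $4$, and counted the $1$'s. For general diagrams, the best result known to us is due to Bell, Launois and Rogers \cite{BLR}: the invariant factors are powers of $2$. This settles roots of unity of odd order \cite{BLR,LLR}.

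Our first theorem gives all the invariant factors of every diagram. Regard each white square as an edge joining its row to its column, and call the connected components of this graph the \emph{components} of $D$. Each component $K$ is a union of cycles of $\tau$. Let $|K|$ be its number of vertices and $o(K)$ its number of cycles of odd length. Put $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.

\begin{thm}\label{main}
Let $D$ be any diagram with $N$ white squares, and let $e$ be the number of cycles of even length in its toric permutation. Then $M(D)$ is congruent over $\Z$ to
\[J^{\oplus a_1}\oplus(2J)^{\oplus a_2}\oplus(4J)^{\oplus a_4}\oplus 0_{e\times e},\]
where, summing over the components of $D$,
\[a_1=\sum_K\Big\lfloor\frac{|K|-1}2\Big\rfloor,\qquad
a_4=\sum_K\max\Big(0,\Big\lfloor\frac{o(K)-1}2\Big\rfloor\Big),\qquad
a_2=\frac{N-e}2-a_1-a_4.\]
\end{thm}

The size of the zero block recovers \cite[Theorem 1.1]{BCL}. The other blocks give the PI degree at roots of unity of even as well as odd order (Corollary~\ref{pi}). Theorem~\ref{grass} does the same for quantum Schubert varieties in Grassmannians. It removes the restriction on the prime factors of the order in \cite{BLR}, and supplies a combinatorial criterion asked for there.

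The proof rests on Theorem~\ref{general}, which computes the size of the kernel, modulo any integer, of the skew-symmetric matrix attached to any sequence of real roots of a symmetrizable Kac--Moody algebra. In finite type the rational kernel was found by De Concini and Procesi \cite[Section 10]{DP} for the zero ideal of a quantum Schubert cell, and in \cite{BCL2} and \cite{Y} for all strata. The telescoping identity that we use has counterparts in \cite{DP,BCL2}. What is new is that we keep track of lattices, so that no prime has to be inverted. For recent degree computations in other quantum algebras, see \cite{LTV,SZ}.

We then turn to enumeration, with $q$ not a root of unity. Let $h(m,n,d)$ be the number of $d$-dimensional $\HH$-strata and let $B(m,n)=\sum_dh(m,n,d)$. Asymptotics for $B(m,n)$ can be found in \cite{KLM}. In \cite{BCL} the limit of $h(m,n,d)/B(m,n)$ is computed for fixed $m$, and the paper closes by asking for the limit along $m=n$. We treat the whole range in which $m$ and $n$ both grow. For $m\le n$, define $p\in[\frac12,1)$ and $\kappa$ by
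\begin{equation}\label{kappa}
\frac{p\log p}{(1-p)\log(1-p)}=\frac mn,\qquad
\kappa=\frac{m(1-p)}{(1-p+p^2)\log(1/p)}.
\end{equation}
One always has $m/2<\kappa<4m/3$.

\begin{thm}\label{limit}
Fix $T>0$ and put $\lambda=\frac12\log\kappa$. As $m\to\infty$, uniformly for $n\ge m$ and complex $|t|\le T$,
\begin{equation}\label{pgf}
\sum_d\frac{h(m,n,d)}{B(m,n)}t^d=e^{\lambda(t-1)}\left(\frac1{\Gamma(\frac{1+t}2)}+O\Big(\frac{\log m}{\sqrt m}\Big)\right).
\end{equation}
Moreover, uniformly for $n\ge m$ and $0\le d\le T\lambda$,
\begin{equation}\label{local}
\frac{h(m,n,d)}{B(m,n)}=e^{-\lambda}\frac{\lambda^d}{d!}\left(\frac1{\Gamma(\frac12+\frac d{2\lambda})}+O\Big(\frac1\lambda\Big)\right).
\end{equation}
\end{thm}

For $m=n$ we have $p=\frac12$ and $\kappa=2n/(3\log2)$. Hence, for fixed $d$,
\[\frac{h(n,n,d)}{B(n,n)}\sim\sqrt{\frac{3\log 2}{2\pi n}}\;\frac{(\log n)^d}{2^d\,d!}.\]
So the limit asked for in \cite{BCL} exists and is $0$. The case $d=0$ gives the proportion of $\HH$-primes that are primitive.

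\section{Preliminaries}

This section fixes notation and states the results that we quote. We write $[k]=\{1,\dots,k\}$.

\subsection{Quantum Matrices and Cauchon Diagrams}
The algebra $\Oq$ is generated by the entries of an $m\times n$ matrix $(x_{i,j})$. For $i<k$ and $j<l$ they satisfy
\begin{gather*}
x_{i,j}x_{i,l}=qx_{i,l}x_{i,j},\qquad x_{i,j}x_{k,j}=qx_{k,j}x_{i,j},\qquad x_{i,l}x_{k,j}=x_{k,j}x_{i,l},\\
x_{i,j}x_{k,l}-x_{k,l}x_{i,j}=(q-q^{-1})x_{i,l}x_{k,j}.
\end{gather*}
The torus $\HH=(\mathbb K^*)^{m+n}$ acts by rescaling rows and columns.

A \emph{diagram} is a black and white colouring of an $m\times n$ grid. It is \emph{Cauchon} if no black square has both a white square above it in its column and a white square to its left in its row. Number the white squares $1,\dots,N$ row by row from the top, and from left to right in each row. Then $M(D)$ is the $N\times N$ matrix with $(i,j)$ entry $\operatorname{sgn}(i-j)$ if squares $i$ and $j$ share a row or column, and $0$ otherwise.

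Suppose $q$ is not a root of unity. Two primes lie in the same $\HH$-stratum if they contain the same largest $\HH$-stable ideal \cite{GL}. The strata are in bijection with Cauchon diagrams \cite{C}, and the stratum of $D$ has dimension $\dim\ker M(D)$ \cite{BL}.

\subsection{Normal Forms and PI Degree}
Every $N\times N$ skew-symmetric integer matrix $M$ is congruent under $GL_N(\Z)$ to a unique matrix $f_1J\oplus\dots\oplus f_sJ\oplus0$ with positive $f_1\mid\dots\mid f_s$. Let $\ker_\ell M$ be the kernel of $M$ on $(\Z/\ell)^N$. Then
\begin{equation}\label{kersize}
|\ker_\ell M|=\ell^{N-2s}\prod_i\gcd(f_i,\ell)^2.
\end{equation}
We put $\deg_\ell M=(\ell^N/|\ker_\ell M|)^{1/2}$.

Let $q$ be a primitive $\ell$th root of unity with $\ell>2$. We use three facts.
\begin{enumerate}
\item The quantum affine space with relations $T_iT_j=q^{M[i,j]}T_jT_i$ has PI degree $\deg_\ell M$ \cite[Proposition 7.1]{DP}.
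\item The \emph{Cauchon ideals} of \cite{LLR} are the analogues of the $\HH$-primes. If $P_D$ is a Cauchon ideal of $\Oq$ with diagram $D$, then $\Oq/P_D$ has PI degree $\deg_\ell M(D)$ \cite[Section 4]{LLR}.
\item Suppose the white squares of $D$ form a Young diagram. The subalgebra generated by the corresponding $x_{i,j}$ has PI degree $\deg_\ell M(D)$. The corresponding quantum Schubert variety has PI degree $\deg_\ell M^+(D)$, where
\[M^+(D)=\begin{pmatrix}M(D)&\mathbf 1\\-\mathbf 1^t&0\end{pmatrix}\]
and $\mathbf 1$ is a column of ones \cite[Section 2.4]{BLR}.
\end{enumerate}

\section{Pipe Dreams and Reflections}

In this section we express $M(D)$ and $\tau$ in terms of roots, and introduce coordinates in which $M(D)$ is easy to handle.

Label the rows $1,\dots,m$ from the bottom and the columns $m+1,\dots,m+n$ from the left. A pipe enters a row at its right end, or a column at its bottom end, and travels left or up. It passes straight through black squares and turns at white ones. The \emph{toric permutation} $\tau$ sends the label of the line on which the pipe enters to the label of the line on which it leaves \cite[Section 4.1]{BCL}.

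\begin{lem}\label{pipe}
Let white square $i$ lie in row $r_i$ and column $c_i$. Then $\tau=(r_1\,c_1)\cdots(r_N\,c_N)$.
\end{lem}
\begin{proof}
A pipe first turns at the white square with the largest number on its line. At square $i$ it exchanges the lines $r_i$ and $c_i$, and it next turns at the white square on the new line with the largest number less than $i$. This is how the product is evaluated from right to left.
\end{proof}

\begin{defn}
A \emph{root sequence} is a sequence $\beta_1,\dots,\beta_N$ in a rational vector space with a symmetric bilinear form, such that each $d_i=(\beta_i,\beta_i)/2$ is a positive integer dividing every $(\beta_i,\beta_j)$. The form may be indefinite or degenerate. We set
\begin{gather*}
Q=\textstyle\sum_i\Z\beta_i,\qquad \pr\mu i=(\mu,\beta_i)/d_i,\qquad s_i\mu=\mu-\pr\mu i\beta_i,\\
\tau=s_1\cdots s_N,\qquad \gamma_i=s_N\cdots s_{i+1}\beta_i,\qquad M[i,j]=\operatorname{sgn}(i-j)(\beta_i,\beta_j).
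\end{gather*}
\end{defn}

A diagram gives the root sequence $\beta_i=\varepsilon_{r_i}-\varepsilon_{c_i}$ in $\mathbb Q^{m+n}$ with its standard basis and form. Its matrix is $M(D)$, and the two meanings of $\tau$ agree by Lemma~\ref{pipe}. Any sequence of real roots of a symmetrizable Kac--Moody algebra is also a root sequence. In particular this covers, up to sign, the matrices attached in \cite{BCL2} to the strata of quantum Schubert cells.

\begin{lem}\label{coords}
For $x\in\Z^N$ put $\mu=\sum_ix_i\beta_i$ and $z_i=x_i+\sum_{j<i}\pr{\beta_j}ix_j$. Then $x\mapsto z$ is an automorphism of $\Z^N$, and
\[\mu=\sum_iz_i\gamma_i,\qquad (Mx)_i=d_i\big(2z_i-\pr\mu i\big).\]
Furthermore, $\nu-\tau^{-1}\nu=\sum_i\pr\nu i\gamma_i$ for every $\nu\in Q$.
\end{lem}
\begin{proof}
The change of variables is unitriangular. The partial sums $\mu_i=\sum_{j\le i}x_j\beta_j$ satisfy $\mu_i=s_i\mu_{i-1}+z_i\beta_i$, which gives the first formula. The second follows from
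\[(Mx)_i+(\mu,\beta_i)=2d_ix_i+2\sum_{j<i}(\beta_i,\beta_j)x_j=2d_iz_i.\]
For the last, sum $s_N\cdots s_{i+1}\nu-s_N\cdots s_i\nu=\pr\nu i\gamma_i$ over $i$.
\end{proof}

\begin{lem}\label{lattice}
For $k\ge1$ put $k_i=k/\gcd(k,d_i)$ and $Q_k=\sum_i\Z k_i\beta_i$. Then $Q_k$ is stable under every $s_j$ and is generated by the vectors $k_i\gamma_i$.
\end{lem}
\begin{proof}
The integer $k_i(\beta_i,\beta_j)$ is divisible by $k$ and by $d_j$, hence by $\operatorname{lcm}(k,d_j)=k_jd_j$. So $s_j$ changes each element of $Q_k$ by an integer multiple of $k_j\beta_j$. This proves stability. It also gives $k_i\gamma_i\in k_i\beta_i+\sum_{j>i}\Z k_j\beta_j$, which proves the second claim.
\end{proof}

\section{Normal form of the matrices $M(D)$}

We first treat an arbitrary root sequence and then specialize to diagrams.

\subsection{Kernels Modulo $\ell$}
\begin{notn}
Fix a root sequence and $\ell\ge1$, and put $\ell'=\ell/\gcd(\ell,2)$. As in Lemma~\ref{lattice}, let $\ell_i=\ell/\gcd(\ell,d_i)$ and $\ell_i'=\ell'/\gcd(\ell',d_i)$. These are the orders of $d_i$ and $2d_i$ in $\Z/\ell$, so $\ell_i'=\ell_i/\gcd(\ell_i,2)$. Define
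\[\Lambda=\{\mu\in Q:\ (1+\tau)\mu\in Q_\ell,\ \text{and $\pr\mu i$ is even whenever $\ell_i$ is even}\}.\]
\end{notn}

\begin{thm}\label{general}
\begin{enumerate}
\item Suppose that every $\ell_i$ is even, or that no $\ell_i$ is divisible by $4$. Then $x\mapsto\sum_ix_i\beta_i$ maps $\{x\in\Z^N:Mx\equiv0\bmod\ell\}$ onto $\Lambda$, and
\[(\deg_\ell M)^2=\ell_1'\cdots\ell_N'\,\frac{[Q:\Lambda]}{[Q:Q_{\ell'}]}.\]
The hypothesis holds for every $\ell$ if all $d_i\le3$, as in finite type.
\item In general, write $\ell=2^ak$ with $k$ odd, and let $\widetilde M$ be the matrix of the subsequence of those $\beta_i$ with $2^a\nmid d_i$. Then $\deg_\ell M=\deg_kM\cdot\deg_{2^a}\widetilde M$, and part \textup{(1)} applies to both factors.
\end{enumerate}
\end{thm}

\begin{proof}
(1) We work in the coordinates $z$ of Lemma~\ref{coords} and write $\pi(z)=\sum_iz_i\gamma_i$. The solutions of $Mx\equiv0$ form the lattice $L$ of those $z$ that satisfy
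\begin{equation}\label{cong}
2z_i\equiv\pr\mu i\pmod{\ell_i}\qquad(i\in[N])
\end{equation}
with $\mu=\pi(z)$. Let $L_0=\bigoplus_i\ell'_i\Z$. Then $L\cap\ker\pi=L_0\cap\ker\pi$, and $\pi(L_0)=Q_{\ell'}$ by Lemma~\ref{lattice}. For arbitrary $z\in\Z^N$ and $\mu\in Q$, Lemma~\ref{coords} gives
\begin{equation}\label{key}
\sum_i\big(2z_i-\pr\mu i\big)\gamma_i=\tau^{-1}(1+\tau)\mu+2(\pi(z)-\mu).
\end{equation}
If \eqref{cong} holds, the left side lies in $Q_\ell$. Since $Q_\ell$ is $\tau$-stable, taking $\mu=\pi(z)$ shows that $\pi(L)\subseteq\Lambda$.

Conversely, let $\mu\in\Lambda$. The parity condition lets us choose $z$ satisfying \eqref{cong}, and \eqref{key} then gives $2(\pi(z)-\mu)\in Q_\ell$. If every $\ell_i$ is even, then $Q_\ell=2Q_{\ell'}$. If no $\ell_i$ is divisible by $4$, then $Q_\ell\subseteq Q_{\ell'}$ and $Q/Q_{\ell'}$ has odd order. In both cases $\pi(z)-\mu\in Q_{\ell'}=\pi(L_0)$. Changing $z$ by an element of $L_0$ preserves \eqref{cong}, so we may arrange that $\pi(z)=\mu$. Thus $\pi(L)=\Lambda$.

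Every subgroup $L'$ of finite index in $\Z^N$ satisfies
\[[\Z^N:L']=[Q:\pi(L')]\,[\ker\pi:L'\cap\ker\pi].\]
Apply this to $L$ and to $L_0$, and divide. Since $[\Z^N:L]=(\deg_\ell M)^2$, the formula follows. Finally, if all $d_i\le3$ and some $\ell_j$ is divisible by $4$, then $4\mid\ell$ and every $\ell_i$ is even.

(2) The Chinese remainder theorem gives $\deg_\ell M=\deg_kM\cdot\deg_{2^a}M$. If $2^a\mid d_i$, then row and column $i$ of $M$ vanish modulo $2^a$, so they may be deleted in the second factor. For the remaining indices $2^a/\gcd(2^a,d_i)$ is even. For the first factor, every $k_i$ is odd.
\end{proof}

When all $d_i=1$ we have $Q_k=kQ$, and the formula becomes
\begin{equation}\label{simply}
|\ker_\ell M|=\gcd(2,\ell)^{N-\operatorname{rank}Q}\,|\Lambda/\ell Q|.
\end{equation}

\subsection{Proof of Theorem~\ref{main}}
White squares in different components share no line. So $M(D)$ is a direct sum over the components, and we may treat a single component $K$. Write $v=|K|$ and $o=o(K)$, and let $N$, $e$, $a_1$ and $a_4$ now refer to $K$. Note that $o\equiv v\pmod 2$.

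Since $K$ is connected, $Q$ consists of all vectors in $\Z^K$ with sum zero. It is a direct summand of rank $v-1$. Hence $\Lambda/\ell Q$ is the group of $\mu\in(\Z/\ell)^K$ such that
\begin{enumerate}
\item[(a)] $\mu_{\tau(b)}=-\mu_b$ for all $b\in K$;
\item[(b)] $\sum_b\mu_b=0$;
\item[(c)] if $\ell$ is even, all entries of $\mu$ have the same parity.
\end{enumerate}
By (a), on a cycle of even length $\mu$ alternates between an arbitrary value and its negative, and contributes nothing to (b). On a cycle of odd length $\mu$ is constant. The constant is $0$ if $\ell$ is odd and lies in $\{0,\ell'\}$ if $\ell=2\ell'$, and it equals the contribution of that cycle to (b). There are three cases.

\emph{Case 1: $\ell$ is odd.} Here $|\Lambda/\ell Q|=\ell^e$.

\emph{Case 2: $\ell\equiv2\pmod4$.} Now $\ell'$ is odd. A solution with even entries vanishes on the cycles of odd length, and there are $(\ell')^e$ of these. A solution with odd entries equals $\ell'$ on every cycle of odd length. By (b), there are $(\ell')^e$ of these if $v$ is even, and none otherwise.

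\emph{Case 3: $4\mid\ell$.} Now $\ell'$ is even. If $o=0$, both parities are possible and there are $2(\ell')^e$ solutions. If $o>0$, all entries are even, and (b) says that the value $\ell'$ is taken on an even number of the cycles of odd length. This gives $2^{o-1}(\ell')^e$ solutions.

We have $2a_1=v-1$ or $v-2$ according as $v$ is odd or even. When $o>0$ we correspondingly have $2a_4=o-1$ or $o-2$. Substituting in \eqref{simply} therefore gives
\begin{equation}\label{count}
|\ker_\ell M|=\begin{cases}
\ell^e&\text{if $\ell$ is odd},\\
2^{N-2a_1}(\ell/2)^e&\text{if }\ell\equiv2\pmod 4,\\
2^{N-2a_1+2a_4}(\ell/2)^e&\text{if }4\mid\ell.
\end{cases}
\end{equation}
Compare this with \eqref{kersize}. Odd values of $\ell$ show that the corank is $e$ and that every $f_i$ is a power of $2$. The value $\ell=2$ shows that exactly $a_1$ of the $f_i$ equal $1$. The quantity $\ell^{-e}|\ker_\ell M|$ is multiplied by $2^{2a_4}$ on passing from $\ell=2$ to $\ell=4$, and is unchanged on passing to $\ell=8$. So exactly $a_4$ of the $f_i$ are divisible by $4$, and none is divisible by $8$. \qed

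\begin{cor}\label{pi}
For every diagram $D$ and every $\ell\geq1$, in the notation of Theorem~\ref{main},
\[\deg_\ell M(D)=\begin{cases}
\ell^{(N-e)/2}&\text{if $\ell$ is odd},\\
2^{a_1}(\ell/2)^{(N-e)/2}&\text{if }\ell\equiv2\pmod4,\\
2^{a_1-a_4}(\ell/2)^{(N-e)/2}&\text{if }4\mid\ell.
\end{cases}\]
If $q$ has order $\ell>2$ and $P_D$ is a Cauchon ideal, this is the PI degree of $\Oq/P_D$. \qed
\end{cor}

\begin{ex}
For the all-white diagram, $\tau$ is translation by $-m$ on $\Z/(m+n)$. It has $g=\gcd(m,n)$ cycles, each of length $(m+n)/g$. If this length is even, then $e=g$ and $a_4=0$. If it is odd, then $e=0$ and $a_4=\lfloor(g-1)/2\rfloor$. For instance, $3\times6$ quantum matrices have normal form $J^{\oplus4}\oplus(2J)^{\oplus4}\oplus4J$.
\end{ex}

\subsection{Quantum Schubert Varieties}
For a cycle $c=(b_1\,\dots\,b_{2k})$ of $\tau$ of even length, let $\chi(c)$ be the sum of $(-1)^j$ over those $j$ for which $b_j$ is a row. It is defined up to sign, and the choice of signs does not affect what follows.

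\begin{thm}\label{grass}
For every diagram $D$ and every $\ell\ge1$ we have
\[\deg_\ell M^+(D)=|I|\cdot\deg_\ell M(D),\]
where $I$ is the subgroup of $\Z/\ell$ generated by the following elements:
\begin{enumerate}
\item $2\chi(c)$, for each cycle $c$ of even length;
\item $\ell/2$, if $\ell\equiv2\pmod4$ and some component has an odd number of rows and an odd number of columns;
\item $\sum_{c\subseteq K}\chi(c)$, for each component $K$ with $o(K)=0$, if $4\mid\ell$;
\item $\ell/2$, if $4\mid\ell$ and some component contains two cycles of odd length whose numbers of rows have different parities.
\end{enumerate}
\end{thm}

\begin{proof}
Write $M=M(D)$. We first show that $I=\{\mathbf 1^tx:x\in\ker_\ell M\}$. The number $\mathbf 1^tx$ is the sum of the row entries of $\mu=\sum_ix_i\beta_i$. By Theorem~\ref{general}, $\mu$ ranges over the solutions of (a)--(c), independently on each component. A cycle $c$ of even length carrying the values $\pm u$ contributes $\pm u\chi(c)$, so the vectors supported on such cycles with $u\in2\Z/\ell\Z$ give the subgroup generated by (1). In Case 1 there are no other solutions. In Case 2 the others are obtained by adding the constant vector $\ell/2$ when $|K|$ is even, which gives (2). In Case 3 with $o=0$ we may add a vector with all entries $\pm1$, which gives (3). In Case 3 with $o>0$ we may add $\ell/2$ on pairs of cycles of odd length, which gives (4).

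Put $w=|I|$. The group $\ker_\ell M^+(D)$ consists of the pairs $(x,t)$ with $Mx=-t\mathbf 1$ and $\mathbf 1^tx=0$. Over $\Z/\ell$ the image of $M$ is the annihilator of its kernel. So the first equation is solvable exactly when $tI=0$, that is, when $w\mid t$. If $Mx_0=-w\mathbf 1$, then $w\,\mathbf 1^tx_0=-x_0^tMx_0=0$. Hence $\mathbf 1^tx_0\in I$, and we may adjust $x_0$ by an element of the kernel so that $\mathbf 1^tx_0=0$. Thus each of the $\ell/w$ multiples of $w$ occurs as $t$, with $|\ker_\ell M|/w$ choices of $x$. It follows that $|\ker_\ell M^+(D)|=\ell\,|\ker_\ell M|/w^2$, as required.
\end{proof}

Together with Corollary~\ref{pi}, this gives the PI degree of every quantum Schubert variety in a Grassmannian for every $\ell>2$. Taking $\ell$ to be a large prime, we also see that the rational kernel of $M(D)$ is orthogonal to $\mathbf 1$ if and only if every $\chi(c)$ vanishes. A characterization of this property for Young diagrams was requested in the introduction of \cite{BLR}.

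\section{Distribution of $\HH$-strata with respect to dimension}

In this section we prove Theorem~\ref{limit}. We condition on two statistics, given which the law of the dimension is explicit, and then show that both statistics are concentrated.

Pipe dreams give a bijection between Cauchon diagrams and restricted permutations \cite[Sections 3 and 5]{BCL}. In terms of $\tau$, the restriction reads $\tau(j)\ge j$ for $j\le m$ and $\tau(j)\le j$ for $j>m$. Equivalently, every nontrivial cycle alternates between increasing runs of rows and decreasing runs of columns. So we must count the cycles of even length in a uniformly random such $\tau$.

\begin{defn}
A \emph{frame} is an integer $k\ge0$ together with a map $[m+n]\to\{0,\dots,k\}$ such that the fibre over each $i\in[k]$ contains both a row and a column. We write $b$ for the number of $i\in[k]$ whose fibre has odd size.
\end{defn}

\begin{lem}\label{frame}
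The left side of \eqref{pgf} is the average over all frames of
\[\Phi_{k,b}(t)=\prod_{j=1}^{\lfloor b/2\rfloor}\Big(1+\frac{t-1}{2j}\Big)\prod_{j=b+1}^k\Big(1+\frac{t-1}j\Big).\]
\end{lem}
\begin{proof}
Given a frame, let $W_i$ list the rows in fibre $i$ in increasing order, followed by its columns in decreasing order. Given also $\sigma\in S_k$, substitute $W_i$ for $i$ in the cycles of $\sigma$, and fix the labels in fibre $0$. Every admissible $\tau$ arises in this way for just one $k$, and does so exactly $k!$ times. So a uniform frame and a uniform $\sigma$ produce a uniform $\tau$. Mark the $b$ indices with odd fibres. The cycles of $\tau$ of even length correspond to the cycles of $\sigma$ with an even number of marks.

Build $\sigma$ by first permuting the marked indices uniformly and then inserting the others one at a time. By the exponential formula, the first stage contributes
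\[[u^b]\exp\Big(\sum_{j\text{ odd}}\frac{u^j}j+t\sum_{j\text{ even}}\frac{u^j}j\Big)=[u^b]\,(1+u)(1-u^2)^{-(1+t)/2},\]
which is the first product. For $j>b$, the $j$th index starts a new unmarked cycle with probability $1/j$, independently of the past. Otherwise it joins a cycle without changing the number of marks. This gives the second product.
\end{proof}

\begin{lem}\label{unimodal}
Let $U$ be an integer random variable with a unimodal mass function and variance $V$. One of the integers $\lfloor\E U\rfloor$ and $\lceil\E U\rceil$ has probability at least $c(1+V)^{-2}$, where $c>0$ is absolute.
\end{lem}
\begin{proof}
Let $\theta$ be the larger of the two probabilities. By unimodality, all masses on one side of $\E U$ are at most $\theta$. Each side contributes half of $\E|U-\E U|$. So for $R\ge1$,
\[1-2\theta\le\E|U-\E U|\le2\theta R(R+1)+2V/R.\]
Take $R=4V+1$.
\end{proof}

\begin{notn}
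Put $x=-\log p$ and $y=-\log(1-p)$. The first equation in \eqref{kappa} says that
\[k_0:=m\,\frac{1-e^{-x}}x=n\,\frac{1-e^{-y}}y.\]
Since $(1-e^{-u})/u$ decreases from $1$ to $0$, it has a unique solution $p\in[\frac12,1)$. We record that
\[(e^x-1)(e^y-1)=1,\qquad e^{-y}\le x\le\log2\le y,\qquad \frac m2<k_0<m,\qquad \frac n{2m}\le y\le\frac{2n}m.\]
Put $\vartheta=(1-p+p^2)/2$, so that $\kappa=k_0/(2\vartheta)$, and put $\Delta=\sqrt m\log m$. Call a quantity \emph{negligible} if it is $O(m^{-A})$ for every $A$, uniformly in $n\geq m$.
\end{notn}

\begin{prop}\label{conc}
Outside an event of negligible probability, a uniformly random frame satisfies $|k-k_0|\le\Delta$ and $|b-\vartheta k|\le\Delta$.
\end{prop}

\begin{proof}
We take $m$ large, and write $c,C$ for positive absolute constants.

\emph{Case 1: $n\le m(\log m)^{3/2}$.} We use the standard device of conditioning independent Poisson variables. Let $X_0$ be Poisson with parameter $x$, and let $X_1,X_2,\dots$ have the same law conditioned to be positive. Define $Y_0,Y_1,\dots$ likewise with parameter $y$, and take all these variables independent. For $i\ge1$ we have
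\[\E X_i=m/k_0,\qquad \E Y_i=n/k_0,\qquad \E(-1)^{X_i}=-p,\qquad\E(-1)^{Y_i}=-(1-p).\]
In particular $X_i+Y_i$ is odd with probability $\vartheta$.

Let $S_j=X_0+\dots+X_j$ and $T_j=Y_0+\dots+Y_j$. The number of frames with $k=j$ that have $u_i$ rows and $v_i$ columns in fibre $i$ is $m!\,n!/\prod_iu_i!\,v_i!$. As $(e^x-1)(e^y-1)=1$, the probability that $X_i=u_i$ and $Y_i=v_i$ for $0\le i\le j$ is $e^{-x-y}x^my^n/\prod_iu_i!\,v_i!$. Hence, for any condition $\mathcal E$ on the fibre sizes,
\begin{equation}\label{poisson}
\PP(k=j,\ \mathcal E)=\frac{\PP(S_j=m,\ T_j=n,\ \mathcal E)}Z,\qquad Z=\sum_{j=0}^m\PP(S_j=m)\,\PP(T_j=n).
\end{equation}

We bound $Z$ below by the term $j=\lfloor k_0\rfloor$. The variables $S_j-X_0$ and $T_j-Y_0$ are sums of independent log-concave variables, so they are unimodal. Their variances are $O(m^2)$, and their means lie in $(m-2,m]$ and $(n-2y,n]$ respectively. By Lemma~\ref{unimodal}, each with probability at least $cm^{-4}$ they take particular values $m-u$ and $n-v$, where $0\le u\le2$ and $0\le v\le2y+1\le4y$. Also
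\[\PP(X_0=u)\ge x^2/4\ge e^{-2y}/4,\qquad \PP(Y_0=v)\ge e^{-y}4^{-v}\ge e^{-Cy}.\]
Since $y\le2(\log m)^{3/2}$, we obtain $Z\ge\exp(-C(\log m)^{3/2})$.

Now let $j\le m$. If $|j-k_0|>\Delta$, then $|\E S_j-m|\ge\Delta-1$. The moments $\E e^{X_i}$ are bounded uniformly for $0<x\le\log2$, so Bernstein's inequality gives $\PP(S_j=m)\le2\exp(-c\log^2m)$. For any $j\le m$, Hoeffding's inequality shows that the number of $i\in[j]$ with $X_i+Y_i$ odd differs from $\vartheta j$ by more than $\Delta$ with probability at most $2\exp(-2\log^2m)$. Summing \eqref{poisson} over $j$ finishes this case.

\emph{Case 2: $n>m(\log m)^{3/2}$.} Now $\delta=e^{-n/(m+1)}$ and $1-p=e^{-y}$ are negligible. Hence $k_0=m+o(1)$ and $\vartheta m=m/2+o(1)$.

A uniform map from the columns to $\{0,\dots,m\}$ misses some element of $[m]$ with probability at most $m\delta$. So there are at least $\frac12m!\,(m+1)^n$ frames with $k=m$. For $k=m-j$, choosing first one row for each nonzero fibre shows that the rows can be placed in at most $m!\,m^j$ ways. The columns can be placed in at most $(m+1-j)^n\le(m+1)^n\delta^j$ ways. Thus $\PP(k<m)=O(m\delta)$.

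When $k=m$, each nonzero fibre has one row, and $b$ counts the nonzero fibres with an even number of columns. At a cost of $m\delta$ in total variation we may place the columns independently and uniformly. The number of columns falling in a given set of $j$ fibres then has a sign $(-1)^{\#}$ with mean $(1-2j/(m+1))^n$. By Fourier inversion on $(\Z/2)^m$, the total variation distance of the vector of parities from the uniform law is at most
\[\sum_{j=1}^m\binom mj\Big|1-\frac{2j}{m+1}\Big|^n\le\sum_{j=1}^m\big((m+1)\delta^2\big)^{\min(j,\,m+1-j)}=O(m\delta^2).\]
So up to a negligible error $b$ is binomial with parameters $m$ and $\frac12$, and Hoeffding's inequality applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{limit}]
Put $z=(t-1)/2$. Uniformly for bounded $z$ and $k\ge b$, as $a,b\to\infty$,
\[\prod_{j=1}^a\Big(1+\frac zj\Big)=a^z\Big(\frac1{\Gamma(1+z)}+O(1/a)\Big),\qquad
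\prod_{j=b+1}^k\Big(1+\frac{2z}j\Big)=\Big(\frac kb\Big)^{2z}\big(1+O(1/b)\big).\]
Therefore
\[\Phi_{k,b}(t)=\Big(\frac{k^2}{2b}\Big)^z\Big(\frac1{\Gamma(1+z)}+O(1/b)\Big).\]
For the frames described in Proposition~\ref{conc}, $b$ has order $m$ and $k^2/(2b)=\kappa(1+O(\Delta/m))$. For all frames $|\Phi_{k,b}(t)|\le m^{O(1)}$, so the remaining frames make a negligible contribution. Since $\kappa^z=e^{\lambda(t-1)}$ and $|\kappa^z|\ge m^{-O(1)}$, Lemma~\ref{frame} gives \eqref{pgf}.

Setting $t=0$ gives \eqref{local} for $d=0$. For $d\ge1$ we extract the coefficient by Selberg's method. Put $r=d/\lambda$ and $G(t)=1/\Gamma(\frac{1+t}2)$, and apply Cauchy's formula to \eqref{pgf} on the circle $t=re^{i\theta}$. There
\[G(t)=G(r)+G'(r)(t-r)+O(r^2\theta^2).\]
The constant term gives the main term of \eqref{local}. The linear term contributes nothing, because $[t^d]\,(t-r)e^{\lambda t}=0$. By Stirling's formula, the errors contribute
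\[O\left(e^{-\lambda}r^{-d}\int_{-\pi}^\pi e^{d\cos\theta}\Big(r^2\theta^2+\frac\Delta m\Big)\,d\theta\right)
=O\left(e^{-\lambda}\frac{\lambda^d}{d!}\Big(\frac{r^2}d+\frac\Delta m\Big)\right).\]
As $r^2/d\le T/\lambda$, this proves \eqref{local}.
\end{proof}

\begin{cor}
Let $d$ be the dimension of a uniformly random $\HH$-stratum of $\Oq$. As $m\to\infty$, with $n\ge m$ arbitrary, $(d-\frac12\log m)/\sqrt{\frac12\log m}$ converges in law to a standard normal variable.
\end{cor}
\begin{proof}
Take $t=\exp(i\theta/\sqrt\lambda)$ in \eqref{pgf}. The characteristic function of $(d-\lambda)/\sqrt\lambda$ then tends to $e^{-\theta^2/2}$, and $\lambda=\frac12\log m+O(1)$.
\end{proof}

We end with a question. Over an algebraically closed field, Corollary~\ref{pi} gives the largest dimension of a simple module over each Cauchon quotient. When $q$ has even order, can the dimensions of all simple $\Oq$-modules be described by similar combinatorial data?

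\end{document}
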